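# On Moduli of G-bundles over Ruled Surfaces and the Plane

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $G$ is a simple, simply connected complex algebraic group with Lie algebra $\mathfrak g$, and $X$ is a smooth connected projective curve of genus $g$. Completing [L-S], Sorger [S] proved that the Picard group of the stack $\mathcal M_{G,X}$ of $G$-bundles on $X$ is freely generated by a $d(G)$-th root $\mathcal L$ of a determinant bundle. He also proved that for $g\ge2$ the coarse moduli space is locally factorial exactly when $G$ is special, that is, $SL_n$ or $Sp_{2n}$. In this note I take up both questions, for every $G$, on surfaces of negative Kodaira dimension.

Let $\pi:S\to X$ be a smooth projective surface whose general fibre $f$ is $\mathbb P^1$. Singular fibres are allowed. The instanton number $c(E)$ of a $G$-bundle is defined by $c_2(\operatorname{ad}E)=2h\,c(E)$, where $h$ is the dual Coxeter number. Let $\mathcal M^c_{G,S}$ be the stack of $G$-bundles of instanton number $c$ that are trivial on the general fibre. Define $\mathcal M^c_{G,\mathbb P^2}$ in the same way, using the general line. The answers involve a group $A(G)$, listed here together with $d(G)$.

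| Type of $G$ | $A_1,\ C_r$ | $A_r\ (r\ge2)$ | $B_r\ (r\ge3),\ D_r\ (r\ge4),\ G_2$ | $F_4,\ E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|
| $A(G)$ | $\mathbb Z/2$ | $\mathbb Z$ | $0$ | $0$ | $0$ | $0$ |
| $d(G)$ | 1 | 1 | 2 | 6 | 12 | 60 |

**Theorem 1.1.—** *Let $c\ge1$, let $\rho$ be the Picard number of $S$, and let $X^{(c)}$ be the symmetric power of $X$. The stack $\mathcal M^c_{G,S}$ is smooth and irreducible, and there is an exact sequence*
$$0\to\mathbb Z^{\rho-1}\oplus\operatorname{Pic}(X^{(c)})\to\operatorname{Pic}(\mathcal M^c_{G,S})\to A(G)\to0 .$$
*If $S$ is a $\mathbb P^1$-bundle, the summand $\mathbb Z$ is generated by the pullback of $\mathcal L$ under restriction to a section.*

For a line $\ell\subset\mathbb P^2$, let $\Theta_\ell$ be the divisor of bundles that are non-trivial on $\ell$. Stability always means slope stability. On a $\mathbb P^1$-bundle, a polarization is called *suitable* if it has the form $H_0+nf$, with $H_0$ ample and $n$ large in terms of $G$, $H_0$ and $c$ (see (3.6)).

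**Theorem 1.2.—** *Let $c\ge1$. The group $\operatorname{Pic}(\mathcal M^c_{G,\mathbb P^2})$ is*

- *freely generated by $\mathcal O(\Theta_\ell)$ if $G$ is not special;*
- *freely generated by a square root of $\mathcal O(\Theta_\ell)$ if $G=Sp_{2n}$, $n\ge1$;*
- *isomorphic to $\mathbb Z^2$ if $G=SL_n$, $n\ge3$.*

*If $c\ge\dim G+2$, the stack of stable bundles on $\mathbb P^2$ has this same Picard group. For such $c$, the stack of stable bundles on a suitably polarized $\mathbb P^1$-bundle has the Picard group given in Theorem 1.1.*

On the Uhlenbeck space of the affine plane, the criterion for local factoriality is the opposite of the one for curves.

**Theorem 1.3.—** *a) For every $c\ge1$, the normalized Uhlenbeck space of framed $G$-bundles of instanton number $c$ on the plane has class group $A(G)$. It is locally factorial if and only if $G$ is **not** special, and its coordinate ring is then a unique factorization domain.*

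*b) Let $S$ be a suitably polarized $\mathbb P^1$-bundle over a curve of genus $g\ge2$. Suppose that $G$ is not special and $c\ge\dim G+2$. Then the coarse moduli space $M$ of stable $G$-bundles of instanton number $c$ satisfies $\operatorname{Cl}(M)/\operatorname{Pic}(M)\simeq\mathbb Z/d(G)$.*

For moduli of sheaves, the Picard group was determined by Drézet [D] on the plane and by Yoshioka [Y] on ruled surfaces. J. Li [Li] determined it with rational coefficients on any surface, in rank two and for large $c_2$. I know of no earlier computation for the other groups. The problem one would like to solve is the one for every $G$ on every polarized surface, and I fall short of that: the method needs a pencil of rational curves, and stable bundles are treated only for the polarizations above.

The idea of describing a bundle by its jumping fibres is not mine. It is used for $SL_2$ by Hurtubise [H] and Hurtubise–Milgram [H-M], and it underlies the factorization morphism of [B-F-G]. What is added here is that, outside codimension two, the bundles with given jumping divisor and given restriction to a section form a homogeneous space. Its Picard group can be read off from the minimal nilpotent orbit, and Sorger's theorem then gives the rest.

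## 2. Jumping Fibres

**(2.1)** *Notation.* Let $\theta$ be the highest root and $\theta^\vee$ its coroot. Let $SL_2\to G$ be the corresponding root homomorphism, which has Dynkin index one. Let $e$ be a highest root vector, $P$ the stabilizer of the line $\mathbb Ce$, and $G_e=\ker(\theta:P\to\mathbb G_m)$ the stabilizer of $e$.

The derived group of $P$ has no non-trivial characters, so
$$\operatorname{Hom}(G_e,\mathbb G_m)=\operatorname{Hom}(P,\mathbb G_m)/\mathbb Z\theta .$$
We have $\theta=\varpi_1+\varpi_r$ in type $A_r$ with $r\ge2$, and $\theta=2\varpi_1$ in types $A_1$ and $C_r$. In all other types $\theta$ is a fundamental weight. Hence this character group is $A(G)$.

I use freely that removing a closed substack of codimension at least two from a smooth stack does not change its Picard group.

**(2.2)** *Bundles on the line.* By Grothendieck's theorem, the $G$-bundles on $\mathbb P^1$ are the bundles $\mathcal O(\lambda)$, with $\lambda$ a dominant element of the coroot lattice. In the smooth stack $\mathcal M_{G,\mathbb P^1}$, the point $\mathcal O(\lambda)$ has codimension
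$$n(\lambda)=h^1(\operatorname{ad}\mathcal O(\lambda))=\sum_{\alpha>0}\max(\alpha(\lambda)-1,0).$$
In particular $n(0)=0$ and $n(\theta^\vee)=1$.

**Lemma 2.3.—** *For every other $\lambda$ we have $n(\lambda)\ge3$.*

*Proof:* This is clear if $\theta(\lambda)\ge4$. If $\theta(\lambda)=3$, the rank is at least two and $\theta$ is a sum of two positive roots. One of them is at least $2$ on $\lambda$, so $n(\lambda)\ge3$.

Recall that an element of the coroot lattice on which all roots take values in $\{-1,0,1\}$ is zero. It therefore remains to consider $\theta(\lambda)=2$ and $n(\lambda)\le2$. The roots equal to $2$ on $\lambda$ are then $\theta$ and at most one root $\theta-\alpha_i$, with $\alpha_i$ simple. Every positive root other than $\theta$ is $0$ or $1$ on $\theta^\vee$, and a root $\theta-\alpha_i$ is $1$ on it. So all roots take values in $\{-1,0,1\}$ on $\lambda-\theta^\vee$, and $\lambda=\theta^\vee$. ∎

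**(2.4)** *The standard jump.* The non-trivial bundles are the zeros of the canonical section of $\det R\Gamma(\operatorname{ad}E(-1))^{-1}$. By the lemma they form an irreducible divisor $\Theta\subset\mathcal M_{G,\mathbb P^1}$, which I give its reduced structure. Its complement is $BG$, so $\mathcal O(\Theta)$ generates the Picard group.

Let $V_u$ be the extension of $\mathcal O(1)$ by $\mathcal O(-1)$ with class $u\in H^1(\mathcal O(-2))=\mathbb C$, and let $F_u$ be the induced $G$-bundle. It is trivial for $u\neq0$. At $u=0$ it is $\mathcal O(\theta^\vee)$, and the Kodaira–Spencer map is bijective there. Thus $u\mapsto F_u$ is a smooth morphism $\mathbb A^1\to\mathcal M_{G,\mathbb P^1}$, and it pulls $\Theta$ back to the reduced origin.

Let $R$ be a complete noetherian local $\mathbb C$-algebra with algebraically closed residue field. By smoothness, any bundle on $\mathbb P^1_R$ with closed fibre $\mathcal O(\theta^\vee)$ is isomorphic to $F_u$ for some $u$ in the maximal ideal. Since units of $R$ are squares, we may multiply $u$ by any unit. In particular, for $k$ algebraically closed:

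(2.4.1) *A bundle on $\mathbb P^1_{k[[t]]}$ with closed fibre $\mathcal O(\theta^\vee)$, which meets $\Theta$ with finite multiplicity $m$, is isomorphic to $F_{t^m}$.*

Trivialize $V_t$ along the section $\infty$ so that the first basis vector spans the fibre of $\mathcal O(1)\subset V_0$. Evaluation at the point $(\infty,\,t=0)$ then maps $\operatorname{Aut}(F_t)$ to $G$.

**Lemma 2.5.—** *The image of $\operatorname{Aut}(F_t)$ in $G$ is $G_e$.*

*Proof:* An automorphism of $F_t$ fixes the Kodaira–Spencer class, which spans $H^1(\operatorname{ad}F_0)$. So it acts trivially on the dual line $H^0(\operatorname{ad}F_0(-2))=\mathbb Ce$. The image is therefore contained in $G_e$.

The group $\operatorname{Aut}(F_t)$ is the inverse limit of the algebraic groups of automorphisms modulo $t^n$, and images stabilize in this system. Hence the image in $G$ is closed, and its Lie algebra is the image of $H^0(\operatorname{ad}F_t)$. The module $H^1(\operatorname{ad}F_t)$ is cyclic and torsion, so the map $H^0(\operatorname{ad}F_t)\to H^0(\operatorname{ad}F_0)$ has a one-dimensional cokernel. Evaluation at $\infty$ maps $H^0(\operatorname{ad}F_0)$ onto $\operatorname{Lie}P$. The image thus has dimension at least $\dim P-1=\dim G_e$.

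Finally, the image contains the centralizer of $SL_2$ in $G$. This centralizer meets every component of $G_e$, because $G_e$ is its semidirect product with a unipotent group. ∎

**(2.6)** *The jumping divisor.* Let $E$ be a point of $\mathcal M^c_{G,S}$. Since $K_S\cdot f=-2$, Serre duality and restriction to the general fibre give
$$H^2(S,\operatorname{ad}E(-D))=0\quad\text{whenever } D\cdot f\le1. \tag{2.6.1}$$
So $\mathcal M^c_{G,S}$ is smooth, and restriction to a curve $D$ with $D\cdot f\le1$ is a smooth morphism.

*From here to the end of (3.2), $S$ is a $\mathbb P^1$-bundle with a section $\sigma$.* For a family of bundles parametrized by $T$, the pullback of $\Theta$ is a relative effective divisor on $T\times X$. For a single bundle, call it $j(E)$.

Its degree is $c$. To see this, let $\mu$ be the order along $\Theta$ of the determinant section of (2.4). Riemann–Roch gives
$$\mu\deg j(E)=\operatorname{length}R^1\pi_*\operatorname{ad}E(-\sigma)=c_2(\operatorname{ad}E)=2hc .$$
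On $\mathbb P^1\times\mathbb P^1$, a general extension of $\mathcal O(1,-1)$ by $\mathcal O(-1,1)$ has $c_2=2$ and two simple jumps. Hence $\mu=2h$.

In particular $\mathcal M^c_{G,S}$ is empty for $c<0$. For $c\ge0$ we obtain a morphism
$$q:\mathcal M^c_{G,S}\to\mathcal B=\mathcal M_{G,X}\times X^{(c)},\qquad E\mapsto(\sigma^*E,\ j(E)).$$
Away from the jumping fibres there is a unique isomorphism $E\simeq\pi^*\sigma^*E$ which is the identity on $\sigma$, and the same holds in families. So $q$ is representable, and it is an isomorphism for $c=0$.

Let $\mathcal M'\subset\mathcal M^c_{G,S}$ be the open substack on which every jumping fibre has type $\theta^\vee$. Restriction to fibres is smooth by (2.6.1). By Lemma 2.3, the pairs $(E,x)$ of any other non-trivial type have codimension at least three in $\mathcal M^c_{G,S}\times X$. Thus *the complement of $\mathcal M'$ has codimension at least two.*

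For $E$ in $\mathcal M'$ and $x\in j(E)$, the subbundle $\mathcal O(2)$ of $\operatorname{ad}E$ on the fibre over $x$ defines a reduction $P_x$ of $(\sigma^*E)_x$ to $P$.

**Proposition 2.7.—** *The morphism $q:\mathcal M'\to\mathcal B$ is smooth and surjective. Its geometric fibre over $(F,\sum m_xx)$ is homogeneous under $\Gamma=\prod_x\operatorname{Aut}(F|_{\widehat{\mathcal O}_x})$, hence irreducible.*

*If the divisor is reduced, all units on the fibre are constant and its Picard group is $A(G)^c$. The factor indexed by $x$ consists of the line bundles attached to the characters of $P$ by the reduction $P_x$.*

*Proof:* By (2.6.1), every first order deformation of $\sigma^*E$ lifts to $E$. Moreover both arrows in
$$H^1(S,\operatorname{ad}E(-\sigma))\to H^0(X,R^1\pi_*\operatorname{ad}E(-\sigma))\to H^0(X,R^1\pi_*\operatorname{ad}E)$$
are surjective. So, keeping $\sigma^*E$ fixed, we may prescribe any first order deformations on the formal neighbourhoods of the jumping fibres. The deformations $F_{t^m+\varepsilon a(t)}$ of $F_{t^m}$ realize all tangent vectors to $X^{(c)}$. Hence $q$ is smooth.

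Now let $(F,\sum m_xx)$ be given. At each $x$, identify $F|_{\widehat{\mathcal O}_x}$ with the restriction of $F_{t^{m_x}}$ to $\sigma$. After inverting $t$, this extends uniquely to an isomorphism $\pi^*F\simeq F_{t^{m_x}}$. Gluing by [B-L] gives a point of the fibre, so $q$ is surjective.

The group $\Gamma$ acts on the fibre by changing the gluing. By (2.4.1), any two points of the fibre are isomorphic over each $\widehat{\mathcal O}_x$. Such an isomorphism restricts on $\sigma$ to an automorphism $\gamma_x$ of $F|_{\widehat{\mathcal O}_x}$, and it equals $\pi^*\gamma_x$ once $t$ is inverted. So the action is transitive, with stabilizer $\prod_x\operatorname{Aut}(F_{t^{m_x}})$.

The fibre is locally of finite type, so an orbit map factors through $\Gamma_n=\prod_xG(k[t]/t^n)$ for some $n$. Let $\Lambda$ be the image of the stabilizer in $\Gamma_n$. We get an equivariant bijection from $\Gamma_n/\Lambda$ to the smooth fibre, and in characteristic zero this is an isomorphism.

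The group $\Gamma_n$ has trivial Picard group and only constant units. Hence $\Gamma_n/\Lambda$ has only constant units, and its Picard group is $\operatorname{Hom}(\Lambda,\mathbb G_m)$ [K-K-V]. If the divisor is reduced, Lemma 2.5 shows that $\Lambda$ is an extension of $G_e^c$ by a unipotent group. We conclude by (2.1). ∎

## 3. The Picard group of $\mathcal M^c_{G,S}$

**(3.1)** By the uniformization theorem ([L-S], 1.3), any $G$-bundle on $X$ is joined to the trivial one by a family over a Schubert variety, which is rational and projective. As $\mathcal M_{G,X}$ is reduced, its regular functions are constant, and so are its morphisms to the Picard scheme of $X^{(c)}$. The seesaw principle and Sorger's theorem now give
$$\operatorname{Pic}(\mathcal B)=\mathbb Z\mathcal L\oplus\operatorname{Pic}(X^{(c)}),\qquad H^0(\mathcal B,\mathbb G_m)=\mathbb C^* .$$

**(3.2)** *Proof of Theorem 1.1 for a $\mathbb P^1$-bundle:* By Proposition 2.7, $\mathcal M'$ is irreducible. It is dense, so $\mathcal M^c_{G,S}$ is irreducible. It remains to compute $\operatorname{Pic}(\mathcal M')$.

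Let $T\to\mathcal B$ be smooth, with $T$ a connected variety. Let $Y$ be the generic fibre of $\mathcal M'_T\to T$ and $\overline Y$ the geometric generic fibre. Proposition 2.7 has three consequences.

a) A unit on $\mathcal M'_T$ is constant on $\overline Y$, so it comes from a unit on $T$. Thus $q_*\mathbb G_m=\mathbb G_m$.

b) Prime divisors of $T$ have reduced irreducible preimages. So a line bundle on $\mathcal M'_T$ which is trivial on $Y$ comes from $T$.

c) The units on $\overline Y$ are constant, so $\operatorname{Pic}(Y)\to\operatorname{Pic}(\overline Y)=A(G)^c$ is injective by Hilbert's Theorem 90.

By a), $q^*$ identifies $\operatorname{Pic}(\mathcal B)$ with the group of line bundles on $\mathcal M'$ that are trivial locally over $\mathcal B$. By b) and c), these are the line bundles that are trivial on $\overline Y$. This last condition does not depend on $T$, since $\mathcal B$ is irreducible. We get an exact sequence
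$$0\to\operatorname{Pic}(\mathcal B)\to\operatorname{Pic}(\mathcal M')\to A(G)^c .$$

Take $T=T_1\times X^{(c)}$, with $T_1$ smooth over $\mathcal M_{G,X}$. The Galois group of the function field of $T$ permutes the $c$ jumping points transitively, and it permutes the reductions $P_x$ accordingly. So the image of the last arrow lies in the diagonal.

Conversely, let $J\subset\mathcal M'\times X$ be the universal jumping divisor. It is finite and flat of degree $c$ over $\mathcal M'$. The family of bundles on $\mathbb P^1$ parametrized by $J$ is locally isomorphic to $F_0$, so the $P_x$ form a $P$-bundle on $J$. A character $\chi$ of $P$ gives a line bundle on $J$, and its norm has class $(\chi,\dots,\chi)$. The image is therefore the whole diagonal $A(G)$.

With (3.1), this proves the theorem in this case. It also shows that the units on $\mathcal M^c_{G,S}$ are constant. ∎

**(3.3)** *Proof of Theorem 1.1 in general:* Every ruled surface is obtained from a $\mathbb P^1$-bundle $S_0$ by $\rho-2$ blow-ups. Let $\widetilde S\to S$ be the blow-up of a ruled surface at a point $y$, with exceptional curve $C$. Assume by induction that $\mathcal M^c_{G,S}$ is irreducible and has only constant units, for all $c\ge0$.

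Restriction to $C$ is smooth by (2.6.1). So the bundles that are non-trivial on $C$ form a reduced divisor $\Theta_C$, and those of type $\theta^\vee$ form a smooth dense open substack of it. The conormal bundle of $C$ is $\mathcal O(1)$, and
$$H^1(C,\operatorname{ad}\mathcal O(\lambda)\otimes\mathcal O(n))=0\qquad\text{for }\lambda\in\{0,\theta^\vee\}\text{ and }n\ge1 .$$
Hence a bundle of either type is determined, on the formal neighbourhood of $C$, by its restriction to $C$. For $\lambda=0$ this identifies the complement of $\Theta_C$ with $\mathcal M^c_{G,S}$. In particular $\mathcal M^c_{G,\widetilde S}$ is irreducible and has only constant units.

I claim that $\Theta_C$ is non-empty and irreducible for $c\ge1$. Let $E_\theta$ be the $G$-bundle induced by $\mathcal O(C)\oplus\mathcal O(-C)$. It is trivial outside $C$ and has instanton number one. By the vanishing above, a bundle $E$ of type $\theta^\vee$ is formally isomorphic to $E_\theta$ along $C$.

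By formal gluing [M], such bundles $E$ are exactly those obtained from a bundle $E_0$ on $S$, trivialized over $\widehat{\mathcal O}_y$, by inserting $E_\theta$. The difference $\chi(\operatorname{ad}E)-\chi(\operatorname{ad}E_0)$ is local at $y$, so $c(E)=c(E_0)+1$. Now $\mathcal M^{c-1}_{G,S}$ is connected. Two trivializations differ by an element of $G(\widehat{\mathcal O}_y)=G\cdot\exp(\mathfrak g\otimes\mathfrak m_y)$, which is joined to the identity by a connected family. So the smooth locus of bundles of type $\theta^\vee$ is non-empty and connected, as claimed.

Since the units on the complement of $\Theta_C$ are constant, the sequence
$$0\to\mathbb Z\,\Theta_C\to\operatorname{Pic}(\mathcal M^c_{G,\widetilde S})\to\operatorname{Pic}(\mathcal M^c_{G,S})\to0$$
is exact. By induction, the kernel of the surjection onto $A(G)$ is an extension of $\mathbb Z\oplus\operatorname{Pic}(X^{(c)})$ by $\mathbb Z^{\rho-2}$. This extension splits, because the map $j$ from $\mathcal M^c_{G,S_0}$ to the projective variety $X^{(c)}$ extends outside codimension two. ∎

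**(3.4)** *Proof of Theorem 1.2, first part:* For $E$ in $\mathcal M^c_{G,\mathbb P^2}$ we have $H^0(\operatorname{ad}E(-1))=0$. By Serre duality the stack is smooth, and so is its restriction morphism to $\mathcal M_{G,\ell}\times\mathcal M_{G,\ell'}$ for two distinct lines $\ell,\ell'$. Put $y=\ell\cap\ell'$, and let $\mathcal U$ be the open substack of bundles that are trivial on some line through $y$. Its complement lies in $\Theta_\ell\cap\Theta_{\ell'}$, so it has codimension at least two.

Let $S\to\mathbb P^1$ be the blow-up of $y$, and take for $\sigma$ the exceptional curve. As in (3.3), $\mathcal U$ is the complement of $q^{-1}(\Theta\times\mathbb P^c)$ in $\mathcal M^c_{G,S}$. By Proposition 2.7 this divisor is reduced and irreducible, and by (2.4) its class generates $\mathbb Z\mathcal L$. In the same way $\Theta_\ell$ is the preimage of a hyperplane of $(\mathbb P^1)^{(c)}=\mathbb P^c$, so it is reduced and irreducible. Theorem 1.1 gives
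$$0\to\mathbb Z\,\Theta_\ell\to\operatorname{Pic}(\mathcal M^c_{G,\mathbb P^2})\to A(G)\to0. \tag{3.4.1}$$
This settles all cases except the symplectic one.

For $G=Sp_{2n}$, let $V$ be the associated symplectic vector bundle. Testing on the family $F_u$ shows that $\mathcal O(\Theta_\ell)=\det R\Gamma(V(-1)|_\ell)^{-1}$. Serre duality gives $\det R\Gamma(V(-2))\simeq\det R\Gamma(V(-1))^{-1}$. From the sequence $0\to V(-2)\to V(-1)\to V(-1)|_\ell\to0$ we see that $\det R\Gamma(V(-1))^{-1}$ is a square root of $\mathcal O(\Theta_\ell)$. By (3.4.1) it is a free generator. ∎

I now turn to stability. Let $Q$ be a maximal parabolic subgroup and put $W=\Lambda^{\dim Q}\mathfrak g$. A rational reduction of $E$ to $Q$ gives a saturated subsheaf of $\operatorname{ad}E$, whose determinant is an invertible subsheaf $N\subset E(W)$. The bundle $E$ is $H$-stable if $N\cdot H<0$ for all such reductions, and $H$-semistable if $N\cdot H\le0$. It is semistable if and only if $\operatorname{ad}E$ is [R-R].

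Let $S$ be a $\mathbb P^1$-bundle and $E$ a point of $\mathcal M^c_{G,S}$. Then $N\cdot f\le0$, and in case of equality $N=\pi^*N_0$. Consider the condition

$(*)$ *every reduction with $N=\pi^*N_0$ has $\deg N_0<0$.*

**Lemma 3.5.—** *The bundles in $\mathcal M'$ that violate $(*)$ lie in a countable union of substacks of codimension at least $c-\dim G$.*

*Proof:* Work over a stratum of $X^{(c)}$ on which the divisor has $n$ distinct points. This stratum has codimension $c-n$. By Proposition 2.7, the morphism
$$E\mapsto\bigl(F=\sigma^*E,\ j(E),\ (P_x)_{x\in j(E)}\bigr)$$
is smooth over the stratum. So we may count conditions on its target.

Suppose that $\deg N_0\ge0$. The reduction is constant along the general fibre, so it gives a non-zero map $N_0\to F(W)$. Its saturation $N_1$ defines a reduction of $F$ to $Q$. Put $d=\deg N_1$. The map $N_0\to N_1$ vanishes at no more than $d$ points.

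At any other jumping point $x$, the line $(N_1)_x$ is spanned by the value of a section of $E(W)$ on the fibre over $x$. It therefore lies in the part of weight $\ge0$ of the filtration defined by $P_x$ and $\theta^\vee$. This is a proper closed condition on $P_x\in G/P$. Indeed, the translates of the line span a non-trivial irreducible representation, on which $\theta^\vee$ has a negative weight. We thus have at least $n-d$ independent conditions.

The stack of $Q$-bundles on $X$ with the given $d$ has dimension
$$(g-1)\dim Q-d\le\dim\mathcal M_{G,X}+\dim G-d .$$
So the codimension over the stratum is at least $n-\dim G$. Adding $c-n$ gives the result. ∎

**(3.6)** *Proof of Theorem 1.2, second part:* On $\mathbb P^2$, a stable bundle satisfies $H^0(\operatorname{ad}E(-1))=0$. As in (3.4), the stack of stable bundles is smooth, and the complement of $\mathcal U$ in it has codimension at least two.

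Conversely, suppose that $E\in\mathcal U$ is not stable. Restriction to a general line through $y$ shows that a destabilizing $N$ is trivial. The pullback of $E$ to the blow-up of $y$ then violates $(*)$. By Lemma 3.5, this happens in codimension at least two when $c\ge\dim G+2$.

Now let $S$ be a $\mathbb P^1$-bundle. Suppose that $\operatorname{ad}E$ is semistable for some polarization, and let $\xi$ be the first Chern class of a saturated subsheaf of slope zero. Bogomolov's inequality bounds $\xi^2$ from below in terms of $G$ and $c$ ([H-L], 4.C.3). By the Hodge index theorem, for $n$ large no class with this bound and with $\xi\cdot f\neq0$ is orthogonal to any $H_0+tf$, $t\ge n$. This is what is meant by saying that $H=H_0+nf$ is suitable.

For such an $H$, the adjoint bundle of an $H$-semistable bundle is semistable on the general fibre ([H-L], §5.3), hence trivial on it. So the stable bundles form an open substack of $\mathcal M^c_{G,S}$. By Lemma 3.5, it is enough to show that $(*)$ implies stability.

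Suppose that $E$ satisfies $(*)$ and is not stable. Among the reductions with $N\cdot f<0$, the integers $N\cdot H$ are bounded above, and one of them is non-negative. Hence $(N\cdot H)/(-N\cdot f)$ attains a maximum $t\ge0$. Then $E$ is $(H+tf)$-semistable, and some reduction has $N\cdot(H+tf)=0$ and $N\cdot f\ne0$. This contradicts the choice of $H$. ∎

**(3.7)** *Proof of Theorem 1.3 a):* Let $B^c$ be the smooth variety of $G$-bundles of instanton number $c$ on $\mathbb P^2$ with a trivialization along $\ell$. We have
$$[B^c/G]=\mathcal M^c_{G,\mathbb P^2}\smallsetminus\Theta_\ell .$$
By (3.4.1) and the irreducibility of $\Theta_\ell$, this stack has Picard group $A(G)$. Since $G$ is semisimple and simply connected, every line bundle on $B^c$ has a unique linearization [K-K-V]. Hence $\operatorname{Pic}(B^c)=A(G)$.

I need the following facts from [B-F-G]. The Uhlenbeck space is an irreducible affine variety. It is stratified by the products $B^{c'}\times(\mathbb A^2)^{(c-c')}$, where $\dim B^{c'}=2hc'$. The dilations of $\mathbb A^2$ contract it to a point.

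The complement of $B^c$ thus has codimension at least $2h-2\ge2$, and the normalization has class group $A(G)$. Its coordinate ring is a positively graded normal domain, so its Picard group is zero. It is therefore locally factorial if and only if it is factorial, that is, if and only if $A(G)=0$. ∎

**(3.8)** *Proof of Theorem 1.3 b):* The automorphism group of $E$ embeds in that of $\sigma^*E$. For $g\ge2$ and $G\neq SL_2$, the latter is the centre of $G$ outside codimension two in $\mathcal M_{G,X}$ ([F], II.6). The centre acts trivially on $\mathcal L$, as one sees at the trivial bundle. By Theorem 1.2 we get
$$\operatorname{Cl}(M)=\mathbb Z\mathcal L\oplus\operatorname{Pic}(X^{(c)}).$$
A class is Cartier if and only if all automorphisms of stable bundles act trivially on it. This is automatic on the second summand, so only $\mathcal L$ has to be examined.

Write $\theta=\sum a_i\alpha_i$ and $\theta^\vee=\sum a_i^\vee\alpha_i^\vee$. The least common multiple of the $a_i^\vee$ is $d(G)$. Let $s\ne1$ be an automorphism of a stable bundle $E$. It has finite order, and it reduces $E$ to the connected group $Z_G(s)$, which is semisimple by stability. So $s$ is conjugate to some $s_i=\exp(2\pi\sqrt{-1}\,\varpi_i^\vee/a_i)$.

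The action of $s_i$ on $\mathcal L$ is constant on each component of the stack of $Z_G(s_i)$-bundles on $X$. Each component contains a bundle under the maximal torus, of some degree $\gamma=\sum\gamma_j\alpha_j^\vee$. Since $\mathcal L^{2h}=\det R\Gamma(\operatorname{ad})^{-1}$, the torus acts on the fibre of $\mathcal L$ there with weight
$$-\frac1{2h}\sum_\alpha\alpha(\gamma)\,\alpha=-(\gamma,\ \cdot\ ),$$
where the form is normalized by $(\theta^\vee,\theta^\vee)=2$. Thus $s_i$ acts by $\exp(-2\pi\sqrt{-1}\,\gamma_i/a_i^\vee)$. It follows that $\mathcal L^{d(G)}$ descends to $M$.

Conversely, fix $i$. Since $g\ge2$, there is a $Z_G(s_i)$-bundle $F$ on $X$ of topological type $\alpha_i^\vee$ which comes from a representation with dense image in a maximal compact subgroup of $Z_G(s_i)$. To construct it, work in the universal cover of that subgroup. Choose the first pair of generators to generate a dense subgroup. Then solve the surface relation with the second pair, using that every element is a commutator. As a $G$-bundle, $F$ is unitary with finite automorphism group, hence stable.

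The group $Z_G(s_i)$ contains the $SL_2$ of (2.1). So the gluing in Proposition 2.7 can be carried out with this structure group. It yields a bundle $E$ of instanton number $c$, with $\sigma^*E=F$ and with the automorphism $s_i$. Stability of $F$ implies $(*)$, so $E$ is stable by (3.6). On the fibre of $\mathcal L$ at $E$, the automorphism $s_i$ acts by a root of unity of order $a_i^\vee$. Therefore $\mathcal L^k$ descends only if $d(G)$ divides $k$. ∎

## References

[B-F-G] A. Braverman, M. Finkelberg, D. Gaitsgory. Uhlenbeck spaces via affine Lie algebras. In *The Unity of Mathematics*, Progr. Math. 244 (2006), 17–135.

[B-L] A. Beauville, Y. Laszlo. Un lemme de descente. *C. R. Acad. Sci. Paris* 320 (1995), 335–340.

[D] J.-M. Drézet. Groupe de Picard des variétés de modules de faisceaux semi-stables sur $\mathbb P_2(\mathbb C)$. *Ann. Inst. Fourier* 38 (1988), 105–168.

[F] G. Faltings. Stable $G$-bundles and projective connections. *J. Algebraic Geom.* 2 (1993), 507–568.

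[H] J. Hurtubise. Instantons and jumping lines. *Comm. Math. Phys.* 105 (1986), 107–122.

[H-L] D. Huybrechts, M. Lehn. *The Geometry of Moduli Spaces of Sheaves*, 2nd ed. Cambridge University Press, 2010.

[H-M] J. Hurtubise, R. J. Milgram. The Atiyah–Jones conjecture for ruled surfaces. *J. reine angew. Math.* 466 (1995).

[K-K-V] F. Knop, H. Kraft, T. Vust. The Picard group of a $G$-variety. In *Algebraische Transformationsgruppen und Invariantentheorie*, DMV Seminar 13 (1989), 77–87.

[L-S] Y. Laszlo, C. Sorger. The line bundles on the moduli of parabolic $G$-bundles over curves and their sections. *Ann. Sci. École Norm. Sup.* 30 (1997), 499–525.

[Li] J. Li. Picard groups of the moduli spaces of vector bundles over algebraic surfaces. In *Moduli of Vector Bundles*, Lecture Notes in Pure and Appl. Math. 179 (1996), 129–146.

[M] L. Moret-Bailly. Un problème de descente. *Bull. Soc. Math. France* 124 (1996), 559–585.

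[R-R] S. Ramanan, A. Ramanathan. Some remarks on the instability flag. *Tôhoku Math. J.* 36 (1984), 269–291.

[S] C. Sorger. On moduli of $G$-bundles on a curve for exceptional $G$. *Ann. Sci. École Norm. Sup.* 32 (1999), 127–133.

[Y] K. Yoshioka. The Picard group of the moduli space of stable sheaves on a ruled surface. *J. Math. Kyoto Univ.* 36 (1996), 279–309.
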